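\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\HDb}{\mathsf{HD}_{d\text{-box}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Range of the Tight $(p,q)$-Theorem for Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets has the $(p,q)$-property if every $p$ of its members include $q$ with a common point. The best piercing bound one can hope for under this assumption is $p-q+1$. Keller and Smorodinsky proved that axis-parallel boxes in $\RR^d$ attain this bound whenever $q\ge C\log^{d-1}p$, and that rectangles attain it whenever $q\ge 7\log_2 p$.

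We locate the threshold for boxes almost exactly. For every fixed $d\ge3$, the bound $p-q+1$ holds for all $q\ge(\log p)^{1-\frac1d+o(1)}$, and it fails for all $q\le(\log p)^{1-\frac1{d-1}-o(1)}$. Thus the threshold is sub-logarithmic in every dimension, yet it is a positive power of $\log p$ already in $\RR^3$.

In addition, we show that for families with Helly number 2, every $(p,2)$-theorem yields a tight $(p,q)$-theorem, with no assumption on its growth rate. This solves an open problem of Keller and Smorodinsky, and lowers the threshold for rectangles to $(\log\log p)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Helly's theorem and $(p,q)$-theorems}

All families in this paper are finite and consist of non-empty sets. For $p\ge q\ge 2$, a family $\F$ has the \emph{$(p,q)$-property} if $|\F|\ge p$ and every $p$ members of $\F$ include $q$ with a common point. The \emph{piercing number} $\tau(\F)$ is the least size of a set of points meeting every member of $\F$. The \emph{packing number} $\nu(\F)$ is the largest size of a pairwise disjoint subfamily.

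By Helly's theorem, compact convex sets in $\RR^d$ with the $(d+1,d+1)$-property have piercing number 1. Alon and Kleitman~\cite{AK} proved that for all $p\ge q\ge d+1$, the $(p,q)$-property bounds the piercing number. The best such bound is denoted by $\HD_d(p,q)$. It is at least $p-q+1$, as is shown by $p-q$ isolated sets together with $q$ sets that share a point. A $(p,q)$-theorem that attains this value is called \emph{tight}.

Hadwiger and Debrunner~\cite{HD57} proved a tight theorem for $q>\frac{d-1}{d}p+1$. Keller, Smorodinsky and Tardos~\cite{KST} obtained the bound $p-q+2$ for $q\ge p^{1-1/d+\epsilon}$ and large $p$. Very recently, Keller~\cite{Kel} proved a tight theorem when $q$ exceeds a suitable power of $p$ (in the plane, for $q\ge p^{1/3+\epsilon}$), and showed that the best such power is determined by the size of weak $\epsilon$-nets.

\subsection{$(p,2)$-theorems and $(p,q)$-theorems for rectangles and boxes}

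By a \emph{box} we mean a closed axis-parallel box. Boxes have \emph{Helly number 2}: pairwise intersecting boxes have a common point. We write $\HDb(p,q)$ for the largest piercing number of a family of boxes in $\RR^d$ with the $(p,q)$-property. The study of these numbers goes back to Hadwiger and Debrunner~\cite{HD60}.

The case $q=2$ amounts to bounding $\tau$ in terms of $\nu$, and is by now well understood. K\'arolyi~\cite{Kar} proved that $\tau=O(\nu\log^{d-1}\nu)$. For rectangles, Correa et al.~\cite{CFPS} obtained $\tau=O(\nu(\log\log\nu)^2)$. Rao, Eom and Kim~\cite{REK} recently proved that
\begin{equation}\label{eq:REK}
\tau=O\big(\nu\,(\log\nu)^{d-2}\log\log\nu\,\log\log\log\nu\big)\qquad(d\ge2).
\end{equation}
In the other direction, Tomon~\cite{Tom23} constructed families with $\tau=\Omega(\nu(\log\nu/\log\log\nu)^{d-2})$; see also~\cite{Tom26}. Gy\'arf\'as and Lehel~\cite{GL} asked whether $\tau=O(\nu)$ holds in the plane.

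Much less is known about the range of the tight theorem. Let $Q_d(p)$ be the least $q_0\ge2$ such that
\[
\HDb(p,q)=p-q+1\qquad\text{for all }q_0\le q\le p.
\]
Wegner~\cite{Weg} and Dol'nikov~\cite{Dol} showed that $Q_2(p)=O(\sqrt p)$. Keller and Smorodinsky~\cite{KS} found a general way to pass from a bound $\tau\le\nu f(\nu)$ to a tight theorem for $q\ge Cf$, provided that $f$ grows at least logarithmically and at most polynomially. They deduced that $Q_d(p)=O(\log^{d-1}p)$, and asked whether the growth conditions can be removed. By Tomon's construction, no argument of this form can give a bound below $(\log p)^{d-2-o(1)}$. We are not aware of an earlier lower bound on $Q_d(p)$ that grows with $p$.

\subsection{Our results}

Logarithms are to base 2. The dimension $d$ is fixed, and all constants may depend on it.

\medskip\noindent\textbf{The threshold for boxes}

\medskip\noindent Our main result confines $Q_d(p)$ between two nearby powers of $\log p$.

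\begin{theorem}\label{thm:main}
For every $d\ge3$ there are $c,C>0$ such that for all sufficiently large $p$,
\[
c\left(\frac{\log p}{\log\log p}\right)^{1-\frac1{d-1}}\;\le\;Q_d(p)\;\le\;C(\log p)^{1-\frac1d}(\log\log p)^{\frac1d}.
\]
\end{theorem}

\begin{remark}
In $\RR^3$, the threshold lies between $(\log p)^{1/2-o(1)}$ and $(\log p)^{2/3+o(1)}$, whereas the bound of~\cite{KS} is $O(\log^2p)$. We do not determine the exponent exactly: our two bounds on it differ by $\frac1{d(d-1)}$.
\end{remark}

Theorem~\ref{thm:main} is an immediate consequence of the next two theorems, which also estimate the piercing number below the threshold.

\begin{theorem}\label{thm:upper}
For every $d\ge2$ there is $C>0$ such that the following holds for all $p\ge16$ and $2\le q\le p$. If $q\ge C(\log p)^{1-1/d}(\log\log p)^{1/d}$, then $\HDb(p,q)=p-q+1$. For all smaller $q$,
\[
\HDb(p,q)=O\left(\frac{p\,(\log p)^{d-1}\log\log p}{q^{d}}\right).
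\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\ge3$ there is $c>0$ such that for all sufficiently large $p$ and all $2\le q\le\log p$,
\[
\HDb(p,q)\ge \frac{c\,p}{q^{d-1}}\left(\frac{\log p}{\log\log p}\right)^{d-2}.
\]
\end{theorem}

\medskip\noindent\textbf{From $(p,2)$-theorems to tight $(p,q)$-theorems}

\medskip\noindent The combinatorial step in the proof of Theorem~\ref{thm:upper} also answers the question of Keller and Smorodinsky.

\begin{theorem}\label{thm:general}
Let $\F$ be a family with Helly number 2 that has the $(p,q)$-property, and let $f\ge1$. Suppose that $\tau(\G)\le f\nu(\G)$ for every $\G\subseteq\F$ with $\nu(\G)\le2p/q$. If $q\ge4f+3$, then $\tau(\F)\le p-q+1$.
\end{theorem}

Thus a linear $(p,2)$-theorem gives a tight theorem for all $q$ above a constant. For rectangles we obtain an exponential improvement over the threshold $7\log p$ of~\cite{KS}.

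\begin{corollary}\label{cor:rect}
We have $Q_2(p)=O(\log\log p\,\log\log\log p)$. Moreover, $Q_2(p)$ is bounded if and only if rectangles satisfy $\tau=O(\nu)$.
\end{corollary}

\subsection{Organization of the paper}

Theorem~\ref{thm:general} and Corollary~\ref{cor:rect} are proved in Section~\ref{sec:general}. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists some open problems.

\section{From $(p,2)$-theorems to tight $(p,q)$-theorems}\label{sec:general}

\subsection{The Wegner--Dol'nikov method}

The \emph{depth} of a family is the largest number of its members that have a common point. We use three known observations, and include their short proofs. The first is a form of the dichotomy of~\cite{KST}.

\begin{observation}\label{obs:budget}
If $\F$ has the $(p,q)$-property and $\cS\subseteq\F$ has depth at most $j\le q-1$, then $|\cS|\le p-q+j$.
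\end{observation}

\begin{proof}
Otherwise, take $p-q+j+1$ members of $\cS$ and add any $q-1-j$ further members of $\F$. These $p$ sets have depth at most $q-1$, a contradiction.
\end{proof}

\begin{observation}[\cite{KS}]\label{obs:pairs}
Every family $\cS$ satisfies $\tau(\cS)\le(|\cS|+\nu(\cS))/2$.
\end{observation}

\begin{proof}
Remove intersecting pairs for as long as possible, using one point for each pair. At most $\nu(\cS)$ sets remain, and we use one point for each of them.
\end{proof}

\begin{observation}[\cite{Weg,Dol}]\label{obs:WD}
Let $\F$ have Helly number 2, and let $\cI$ be a largest pairwise disjoint subfamily. If $\cI\ne\F$, then $\tau(\F)\le\tau(\F\setminus\cI)+|\cI|-1$.
\end{observation}

\begin{proof}
Let $\xi$ be a point of a smallest piercing set of $\F\setminus\cI$. For each $B\in\cI$, the members of $\F\setminus\cI$ that contain $\xi$ and meet $B$ form, together with $B$, a pairwise intersecting family. Replace $\xi$ by one common point of each of these $|\cI|$ families. Every member of $\F\setminus\cI$ meets some $B\in\cI$, so all of $\F$ is now pierced.
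\end{proof}

\subsection{The main lemma used in the proof}

The induction in~\cite{KS} removes one pairwise disjoint subfamily at a time. It lowers $q$ by one whenever $p$ drops by a constant factor, and so it needs $q=\Omega(\log p)$. We instead remove about $q/2$ such subfamilies at once and pierce them in pairs. The points saved in this way pay for the rest of the family.

Let $\F$ have the $(p,q)$-property, and put $\F_0=\F$. For $i=1,\dots,q$, let $\cI_i$ be a largest pairwise disjoint subfamily of $\F_{i-1}$, and put
\[
\F_i=\F_{i-1}\setminus\cI_i,\qquad \lambda_i=|\cI_i|=\nu(\F_{i-1}).
\]
We call the $\cI_i$ the \emph{layers} of $\F$. The first $q-1$ layers together have depth at most $q-1$, so they have at most $p-1$ members. Hence $\F_{q-1}\neq\emptyset$, we have $\lambda_1\ge\dots\ge\lambda_q\ge1$, and
\begin{equation}\label{eq:budget}
1+\sum_{i=1}^{q-1}(\lambda_i-1)\le p-q+1.
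\end{equation}

\begin{lemma}\label{lem:layers}
Let $\F$ have Helly number 2 and the $(p,q)$-property, where $q\ge3$, and let $t=\lfloor q/2\rfloor$. If $\tau(\F_t)\le\frac{q-3}{4}\,\nu(\F_t)$, then $\tau(\F)\le p-q+1$.
\end{lemma}

\begin{proof}
If $\lambda_q=1$, then $\tau(\F_{q-1})=1$. Applying Observation~\ref{obs:WD} to $\F_0,\dots,\F_{q-2}$ bounds $\tau(\F)$ by the left-hand side of~\eqref{eq:budget}, and we are done.

Assume now that all $\lambda_i$ are at least 2. Put $\cS=\cI_1\cup\dots\cup\cI_t$ and $\lambda=\lambda_{t+1}=\nu(\F_t)$. By Observation~\ref{obs:pairs}, $\tau(\cS)\le\lambda_1+\frac12\sum_{i=2}^t\lambda_i$. Subtracting this from~\eqref{eq:budget}, we get
\begin{align*}
p-q+1-\tau(\cS)&\ge\sum_{i=2}^{t}\Big(\frac{\lambda_i}2-1\Big)+\sum_{i=t+1}^{q-1}(\lambda_i-1)\\
&\ge(t-1)\Big(\frac\lambda2-1\Big)+(q-1-t)\;\ge\;\frac{t-1}2\,\lambda\;\ge\;\frac{q-3}{4}\,\lambda .
\end{align*}
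The last expression is at least $\tau(\F_t)$, and $\F=\cS\cup\F_t$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:rect}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t=\lfloor q/2\rfloor$. Since $t+1\le q-1$, the first $t+1$ layers have fewer than $p$ members. Hence $\nu(\F_t)=\lambda_{t+1}\le p/(t+1)\le2p/q$. Therefore $\tau(\F_t)\le f\nu(\F_t)\le\frac{q-3}4\nu(\F_t)$, and Lemma~\ref{lem:layers} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
The first assertion follows from Theorem~\ref{thm:general} and the case $d=2$ of~\eqref{eq:REK}. In the same way, $\tau=O(\nu)$ implies that $Q_2(p)$ is bounded.

Conversely, suppose that $Q_2(p)\le q_0$ for all $p$. By a theorem of Asplund and Gr\"unbaum~\cite{AG}, there is $K\ge q_0$, depending only on $q_0$, such that every family of rectangles of depth less than $q_0$ splits into $K$ pairwise disjoint subfamilies. Hence a family of rectangles with packing number $\nu$ either has at most $K\nu$ members or has the $(K\nu+1,q_0)$-property. In both cases $\tau\le K\nu$.
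\end{proof}

\section{A tight $(p,q)$-theorem for boxes}\label{sec:upper}

\subsection{Outline of our method}

A $(p,2)$-theorem uses only the fact that pairwise disjoint subfamilies are small. To do better, we use the same information for all depths up to about $q$. Call a family \emph{$(\rho,h)$-sparse} if each of its subfamilies of depth $j\le h$ has at most $\rho j$ members.

We first show that sparse families of boxes are easy to pierce. K\'arolyi's divide-and-conquer argument~\cite{Kar} loses a factor of $\log\rho$ in each of $d-1$ coordinates. We treat about $h$ levels of his recursion at once by random sampling, and so lose only a factor of about $(\log\rho)/h$ in each coordinate. We then show that a family with the $(p,q)$-property becomes sparse after we remove a part that can be pierced in pairs, with many points to spare.

\subsection{The three lemmas used in the proof}

A \emph{fractional packing} assigns weights $x_B\ge0$ to the boxes so that the boxes containing any given point have total weight at most 1. Let $\tau^*$ be the largest total weight of a fractional packing. By linear programming duality, $\tau^*$ is also the least mass of a finitely supported measure that gives every box mass at least 1. We write $B^i$ for the projection of a box $B$ to the $i$th axis.

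The first lemma is an instance of rounding by sampling and deletion; compare~\cite{EHR}.

\begin{lemma}\label{lem:sample}
Let $h$ be a sufficiently large integer. Let $\G$ be a family of boxes, each of which meets one of $N\le2^{h/d}$ given lines parallel to the last axis. If $x$ is a fractional packing of $\G$ with all weights at most $1/h$, then $\G$ has a subfamily of depth at most $h$ and size at least $\frac h{22}\sum_Bx_B$.
\end{lemma}

\begin{proof}
Put $a=h/11$, and sample each box $B$ independently with probability $ax_B$. Let $H_B$ be the hyperplane orthogonal to the last axis through the lower end of $B^d$. Call $B$ \emph{bad} if some point of $H_B$ lies in $h$ sampled boxes other than $B$.

The sampled boxes that are not bad have depth at most $h$. Indeed, suppose that $h+1$ sampled boxes have a common point, and let $B$ be the one for which the lower end of $B^d$ is largest. Then they have a common point in $H_B$, so $B$ is bad.

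Fix $B$. Each box that meets $H_B$ contains one of the $N$ points where the lines cross $H_B$, so these boxes have total weight at most $N$. If $h$ boxes have a common point in $H_B$, then they all contain the point of $H_B$ whose $i$th coordinate, for each $i<d$, is the largest lower end of their $i$th projections. This point is determined by $d-1$ of the boxes. We take a union bound over these $d-1$ boxes and then over the other $h-d+1$. Since the weight at any point is at most 1, the probability that $B$ is bad is at most
\[
(aN)^{d-1}\frac{a^{h-d+1}}{(h-d+1)!}\le(hN)^{d-1}\Big(\frac{ea}{h}\Big)^h\le h^{d-1}\,2^h\,4^{-h}\le\frac12 .
\]
Whether $B$ is bad is independent of whether $B$ is sampled. So the expected number of sampled boxes that are not bad is at least $\frac a2\sum_Bx_B$.
\end{proof}

The other two lemmas use the following search trees. Let $\cR$ be a family of boxes with $\nu(\cR)\le\rho$, and put $k=\lfloor\log\rho\rfloor+1$. On each axis, the projections of the boxes have packing number at most $\rho$, so they can be pierced by at most $\rho$ values. Arrange these values in a binary search tree with at most $k$ levels.

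Each node $v$ has an open interval $J(v)$. The interval of the root is $\RR$, and the intervals of the children of $v$ are the parts of $J(v)$ to the left and to the right of $v$. Nodes on the same level have disjoint intervals. For a box $B$, walk down the $i$th tree towards $B^i$ until a node in $B^i$ is reached. This node $v_i(B)$ satisfies
\begin{equation}\label{eq:tree}
v_i(B)\in B^i\subseteq J(v_i(B)).
\end{equation}

\begin{lemma}\label{lem:frac}
If $h$ is a sufficiently large integer and $\cR$ is a $(\rho,h)$-sparse family of boxes, then
\[
\tau^*(\cR)=O\big(\rho\,(\log h+(1+k/h)^{d-1})\big).
\]
\end{lemma}

\begin{proof}
Sparsity gives $\nu(\cR)\le\rho$, so the trees are defined. Let $x$ be a fractional packing. For $1/h\le y\le1$, the boxes with $x_B>y$ have depth less than $1/y\le h$, so there are at most $\rho/y$ of them. Hence the boxes with $x_B>1/h$ have total weight at most
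\[
\int_0^1\frac{\rho\,dy}{\max(y,1/h)}=\rho(1+\ln h).
\]
Discard these boxes.

Put $w=\lfloor h/d^2\rfloor$, and cut the levels of each tree into $\lceil k/w\rceil$ bands of at most $w$ consecutive levels. Sort the boxes into $\lceil k/w\rceil^{d-1}$ \emph{classes} according to the bands of $v_1(B),\dots,v_{d-1}(B)$. Split each class into \emph{groups} according to the ancestors of these nodes on the top levels of their bands.

By~\eqref{eq:tree}, boxes from different groups of one class are disjoint. Within a group, each $v_i(B)$ with $i<d$ takes fewer than $2^w$ values. So every box of the group meets one of at most $2^{w(d-1)}\le2^{h/d}$ lines parallel to the last axis.

Apply Lemma~\ref{lem:sample} to all the groups of a class of total weight $W$. This gives a subfamily of depth at most $h$ and size at least $hW/22$. By sparsity, $W\le22\rho$. Summing over the classes completes the proof.
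\end{proof}

The third lemma is a form of the weak $\epsilon$-net theorem for boxes of Aronov, Ezra and Sharir~\cite{AES} and Ezra~\cite{Ezra}. We include a proof of the version we need.

\begin{lemma}\label{lem:net}
If $\cR$ is a family of boxes with $\nu(\cR)\le\rho$, then $\tau(\cR)=O(\tau^*(\cR)\log(2k))$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finitely supported measure of mass $\tau^*$ with $\mu(B)\ge1$ for all $B\in\cR$. For a tuple of nodes $v=(v_1,\dots,v_d)$, let $\cR_v$ consist of the boxes with $v_i(B)=v_i$ for all $i$. These boxes contain the point $v$ and lie in the cell $J_v=\prod_iJ(v_i)$.

Every point lies in at most $k^d$ cells, so $\sum_v\mu(J_v)\le k^d\tau^*$. Hence at most $k^d\tau^*$ of the families $\cR_v$ are non-empty, and at most $\tau^*$ cells have mass at least $k^d$. For each cell of the latter kind, we take the point $v$.

Consider a non-empty $\cR_v$ with $\mu(J_v)<k^d$. On each axis, greedily choose at most $4dk^d$ cut values so that each open slab into which they divide $J_v$ has mass at most $1/(4d)$. Moving the $2d$ facets of a box $B\in\cR_v$ inwards to the nearest cuts loses mass at most $1/2$. Thus there are at most $(4dk^d)^{2d}$ \emph{test boxes}, each of mass at least $1/2$, such that every $B\in\cR_v$ contains one of them.

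Take each point $\xi$ of the support of $\mu$ independently with probability $\min(1,\sigma\mu(\{\xi\}))$. A test box is missed with probability at most $e^{-\sigma/2}$. For a suitable $\sigma=O(\log(2k))$, the probability that some test box of $\cR_v$ is missed is at most $k^{-d}$. In that event we also take the point $v$. The resulting set pierces $\cR$, and its expected size is at most $(\sigma+2)\tau^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $\F$ be a family of boxes with the $(p,q)$-property. If $q$ is below a suitable constant, then the first assertion is vacuous for large $C$, and the second follows from K\'arolyi's bound, since $\nu(\F)<p$. So we assume that $q$ is sufficiently large.

Put $h=\lfloor q/4\rfloor$. By Lemmas~\ref{lem:frac} and~\ref{lem:net}, every $(\rho,h)$-sparse family of boxes with $1\le\rho\le p$ can be pierced by $\rho G$ points, where
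\begin{equation}\label{eq:G}
G=C_1\Big(\log q+\Big(1+\frac{\log p}{q}\Big)^{d-1}\Big)\log\log p
\end{equation}
and $C_1$ is a constant. Let $\cI_1,\cI_2,\dots$ be the layers of $\F$. Let $M$ be the largest size of a subfamily of $\F\setminus\cI_1$ of depth at most $2h$. Observation~\ref{obs:budget} with $j=2h+1$ gives
\begin{equation}\label{eq:M}
\lambda_1+M-2h\le p-q+1 .
\end{equation}
We distinguish two cases.

\medskip\noindent\textbf{Case 1: $M<8h$.} The layers $\cI_2,\dots,\cI_{2h+1}$ have at most $M$ members in total, so $\lambda_{2h+1}\le3$. As $t=\lfloor q/2\rfloor\ge2h$, we get $\nu(\F_t)\le3$. Boxes with packing number $\nu$ can be pierced by a grid of $\nu^d$ points. Hence $\tau(\F_t)\le3^{d-1}\nu(\F_t)$, and Lemma~\ref{lem:layers} gives $\tau(\F)\le p-q+1$.

\medskip\noindent\textbf{Case 2: $M\ge8h$.} Put $\rho=M/h$. Starting from $\F\setminus\cI_1$, repeatedly remove a subfamily that has some depth $j\le h$ and more than $\rho j$ members, for as long as one exists.

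The depths of the removed subfamilies add up to less than $h$. Otherwise, at the first moment when their sum reaches $h$, their union has depth at most $2h$ and more than $\rho h=M$ members, which is impossible. So the union $\cS$ of the removed subfamilies has at most $M$ members. What remains is $(\rho,h)$-sparse. Applying Observation~\ref{obs:pairs} to $\cI_1\cup\cS$, we obtain
\[
\tau(\F)\le\lambda_1+\frac M2+\frac{MG}{h}.
\]
If $G\le h/4$, this is at most $\lambda_1+\frac34M\le\lambda_1+M-2h$, so $\tau(\F)\le p-q+1$ by~\eqref{eq:M}. If $G>h/4$, then $\lambda_1+M\le p$ gives $\tau(\F)\le5pG/h$.

\medskip It remains to estimate $G$. Suppose that $q\ge C(\log p)^{1-1/d}(\log\log p)^{1/d}$. Then $(\log p/q)^{d-1}\log\log p\le q/C^d$. Also $q\ge\sqrt{\log p}$, so $\log\log p\le2\log q$. Hence $G=O(q/C^d+\log^2q)$, which is at most $h/4$ when $C$ is large. This proves the first assertion.

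For smaller $q$ we have $\log p/q=\Omega((\log p/\log\log p)^{1/d})$, so~\eqref{eq:G} gives $G=O((\log p/q)^{d-1}\log\log p)$. In this range both $p-q+1$ and $5pG/h$ are $O(p(\log p)^{d-1}\log\log p/q^d)$, as required.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Outline of our method}

We use a sparse random family of boxes that all have the same volume and have about $k^{d-1}$ different shapes. This is essentially the family introduced by Tomon~\cite{Tom23}, who bounded its packing number by the container method. Its depth is only $O(k)$, and so it is hard to pierce.

The new task is to bound the size of a subfamily $\cS$ of depth less than $q$, with the correct dependence on $q$. For each shape $t$ we construct a set $D_t$ that covers the boxes of $\cS$ of that shape. The set $D_t$ is simple enough that the random family cannot concentrate on it, in the spirit of the dense models of sparse combinatorics~\cite{CFZ}. We define these sets through the lengths of chains of crossing boxes, in such a way that every point lies in only $O(q^{d-1})$ of them.

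\subsection{The construction}

Let $p$ be large, let $2\le q\le\log p$, and put
\[
L=\lceil\log p\rceil,\qquad s=L^{2d^2},\qquad\theta=s^{-1/2},\qquad k=\Big\lfloor\frac{\log p}{2\log s}\Big\rfloor,\qquad N=s^k .
\]
Then $k=\Theta(\log p/\log\log p)$, $k\le L$ and $N\le\sqrt p$.

Let $\Omega=([s]^k)^d$, with the uniform probability measure $\vol$. Each coordinate of a point of $\Omega$ is a word of $k$ digits. By \emph{digit $(i,a)$} we mean the $a$th digit of the $i$th coordinate. The set of \emph{types} is
\[
T=\{t\in\mathbb Z^d:\ t_1,\dots,t_d\ge1,\ \ t_1+\dots+t_d=k\},\qquad |T|=\binom{k-1}{d-1}\le L^{d-1}.
\]
A \emph{block of type $t$} is obtained by prescribing the first $t_i$ digits of the $i$th coordinate, for every $i$. The $N$ blocks of type $t$ partition $\Omega$.

Identify $[s]^k$ with $\{1,\dots,N\}$ in lexicographic order. Then each block is the set of integer points of a box. Such boxes have a common point exactly when the blocks do, so we may work with the blocks.

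The \emph{parent} of a block of type $t$ is obtained by freeing the digits $(1,t_1),\dots,(d,t_d)$. The blocks of type $t$ with a given parent are indexed by $[s]^d$, through these digits. A \emph{cylinder intersection} in $[s]^d$ is a set $C_1\cap\dots\cap C_d$, where membership in $C_i$ does not depend on the $i$th coordinate. Put $m=q^{\binom d2}$, and call a subset of $[s]^d$ \emph{simple} if it is a union of $m$ cylinder intersections, not necessarily distinct. There are at most $2^{mds^{d-1}}$ simple sets.

\begin{lemma}\label{lem:random}
There is a family $\cB$ of blocks with the following properties.
\begin{enumerate}
\item $|\cB|\ge\theta N|T|/2$.
\item The depth of $\cB$ is at most $5dk$.
\item For every type, every parent and every simple set $D\subseteq[s]^d$, at most $2\theta|D|+2mds^{d-1}$ of the blocks indexed by $D$ belong to $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
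Take each block independently with probability $\theta$. We show that each property fails with probability $o(1)$ as $p\to\infty$. For (1), this holds because $|\cB|$ is binomial and its mean $\theta N|T|$ tends to infinity.

Each point lies in $|T|$ blocks, and $\theta|T|\le s^{-1/4}$. So (2) fails with probability at most $s^{dk}(\theta|T|)^{5dk}\le s^{-dk/4}$.

For (3), let $X$ be the number of chosen blocks indexed by $D$. Then $\mathbb E\,2^X=(1+\theta)^{|D|}\le2^{2\theta|D|}$. By Markov's inequality, the stated bound fails with probability at most $2^{-2mds^{d-1}}$. There are at most $|T|N\le p$ choices of a type and a parent. So (3) fails with probability at most $p\,2^{-mds^{d-1}}=o(1)$.
\end{proof}

\subsection{The two main lemmas used in the proof}

For $i\ne j$, an \emph{$(i,j)$-chain} is a sequence of vectors along which the $i$th coordinate strictly increases and the $j$th coordinate strictly decreases. The reverse of an $(i,j)$-chain is a $(j,i)$-chain.

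\begin{lemma}\label{lem:chains}
Let $d\ge2$, and let $U\subset\mathbb Z^d$ be a set of vectors with the same coordinate sum. If for all $i\neq j$ every $(i,j)$-chain in $U$ has at most $r$ elements, then $|U|\le2^{\binom{d-1}2}r^{d-1}$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=2$, the whole of $U$ is a $(1,2)$-chain.

Let $d\ge3$. Classify the vectors of $U$ by the length of the longest $(d-1,d)$-chain ending at them. This splits $U$ into at most $r$ classes, none of which contains a $(d-1,d)$-chain of two elements. Fix a class $U'$, and map it to $\mathbb Z^{d-1}$ by
\[
t\mapsto(t_1,\dots,t_{d-2},\,t_{d-1}+t_d).
\]
The map is injective on $U'$, since two vectors with the same image would form a $(d-1,d)$-chain.

We claim that all chains in the image have at most $2r$ elements. This is clear for chains that do not involve the last coordinate. Consider a sequence of $n$ vectors of $U'$ along which $t_{d-1}+t_d$ strictly increases and some $t_j$ with $j\le d-2$ strictly decreases. By the choice of $U'$, neither $t_{d-1}$ nor $t_d$ decreases at any step. So one of them takes at least $n/2$ distinct values. Keeping one vector for each of these values gives a chain in $U$. Hence $n\le2r$, as claimed.

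By induction, $|U|\le r\cdot2^{\binom{d-2}2}(2r)^{d-2}=2^{\binom{d-1}2}r^{d-1}$.
\end{proof}

\begin{lemma}\label{lem:shallow}
Let $\cB$ be as in Lemma~\ref{lem:random}. Every $\cS\subseteq\cB$ of depth less than $q$ has at most $K=2^{d^2}\theta Nq^{d-1}$ members.
\end{lemma}

\begin{proof}
Fix $i<j$, a block $B\in\cS$ and a point $\xi\in B$. Let $h_{ij}(B,\xi)$ be the largest $r$ for which there are blocks $B_1,\dots,B_r=B$ in $\cS$ such that
\[
B_1^i\supsetneq\dots\supsetneq B_r^i,\qquad B_1^j\subsetneq\dots\subsetneq B_r^j,\qquad \xi_l\in B_1^l\cap\dots\cap B_r^l\quad\text{for all }l\notin\{i,j\}.
\]
Such blocks have a common point, so $1\le h_{ij}(B,\xi)\le q-1$.

For a type $t$ and $c\in[q-1]$, let $A_t^{ij}(c)$ be the set of points $\xi$ that lie in a block $B\in\cS$ of type $t$ with $h_{ij}(B,\xi)=c$. For $A\subseteq\Omega$, let $E_{t,i}A\supseteq A$ be the set of points that agree with some point of $A$ in all digits except possibly $(i,t_i)$.

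\begin{claim}\label{cl:mono}
Let $t,t'$ be types with $t_i<t'_i$ and $t_j>t'_j$. If $E_{t,j}A_t^{ij}(c)$ and $E_{t',i}A_{t'}^{ij}(c')$ have a common point, then $c<c'$.
\end{claim}

\begin{proof}
Let $\xi$ be a common point. There are a block $B\in\cS$ of type $t$ and a point $\eta\in B$ with $h_{ij}(B,\eta)=c$, such that $\eta$ differs from $\xi$ at most in digit $(j,t_j)$. Likewise, there are $B'\in\cS$ of type $t'$ and $\eta'\in B'$ with $h_{ij}(B',\eta')=c'$, such that $\eta'$ differs from $\xi$ at most in digit $(i,t'_i)$.

The words $\eta_i$ and $\eta'_i$ agree in their first $t'_i-1\ge t_i$ digits, so $B^i\supsetneq(B')^i$. The words $\eta_j$ and $\eta'_j$ agree in their first $t_j-1\ge t'_j$ digits, so $B^j\subsetneq(B')^j$. In all other coordinates $\eta$ and $\eta'$ coincide. Hence $B'$ can be appended to a sequence that attains $h_{ij}(B,\eta)$, and $c'\ge c+1$.
\end{proof}

For a type $t$, define
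\[
D_t=\bigcup_{(c_{ij})}\ \bigcap_{i<j}\Big(E_{t,i}A_t^{ij}(c_{ij})\cap E_{t,j}A_t^{ij}(c_{ij})\Big),
\]
where the union is over all $(c_{ij})\in[q-1]^{\binom d2}$. We establish two properties of these sets.

\medskip\noindent\textbf{Every point lies in few of the sets $D_t$.} Fix $\xi$, and let $U=\{t:\xi\in D_t\}$. For each $t\in U$, choose a vector $(c_{ij}(t))$ that witnesses $\xi\in D_t$. By Claim~\ref{cl:mono}, for $i<j$ the number $c_{ij}(t)$ strictly increases along any $(i,j)$-chain in $U$. So all chains in $U$ have fewer than $q$ elements. Applying Lemma~\ref{lem:chains} and averaging over $\xi$, we get
\begin{equation}\label{eq:overlap}
\sum_{t\in T}\vol(D_t)\le2^{\binom{d-1}2}q^{d-1}.
\end{equation}

\medskip\noindent\textbf{The volume of $D_t$ controls the blocks of type $t$.} Let $\cS_t$ be the set of blocks of $\cS$ of type $t$. If $\xi\in B\in\cS_t$, then the choice $c_{ij}=h_{ij}(B,\xi)$ shows that $\xi\in D_t$.

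Fix all digits other than $(1,t_1),\dots,(d,t_d)$. This leaves a copy of $[s]^d$ that has one point in each block of type $t$ with a certain parent. A set of the form $E_{t,i}A$ does not depend on digit $(i,t_i)$. So the trace $D$ of $D_t$ on this copy is simple. By Lemma~\ref{lem:random}(3), the blocks of $\cS_t$ cover at most $2\theta|D|+2mds^{d-1}$ points of the copy. Averaging over the fixed digits gives
\begin{equation}\label{eq:type}
\frac{|\cS_t|}{N}\le2\theta\vol(D_t)+\frac{2md}{s}.
\end{equation}

Finally, $md|T|\le L^{\binom d2+d}\le L^{d^2}=\theta s$. Summing~\eqref{eq:type} over $t$ and using~\eqref{eq:overlap}, we obtain
\[
|\cS|\le2\theta N\big(2^{\binom{d-1}2}q^{d-1}+1\big)\le K .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let $\cB$ be as in Lemma~\ref{lem:random}, viewed as a family of boxes. By its first two properties,
\[
\tau(\cB)\ge\frac{\theta N|T|}{10dk}=\Omega(\theta Nk^{d-2}).
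\]
Since $\theta q^{d-1}\le1$, the number $K$ of Lemma~\ref{lem:shallow} is $O(\sqrt p)$. Let $\F$ consist of $\lfloor(p-1)/K\rfloor=\Omega(p/K)$ far-apart translates of $\cB$. Then
\[
\tau(\F)=\Omega\Big(\frac pK\cdot\theta Nk^{d-2}\Big)=\Omega\Big(\frac{p\,k^{d-2}}{q^{d-1}}\Big).
\]
By Lemma~\ref{lem:shallow}, every subfamily of $\F$ of depth less than $q$ has at most $p-1$ members. So if $|\F|\ge p$, then $\F$ has the $(p,q)$-property. If $|\F|<p$, then $\tau(\F)<p\le2(p-q+1)$. In both cases $\HDb(p,q)\ge\tau(\F)/2$. As $k=\Theta(\log p/\log\log p)$, the theorem follows.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

The main remaining question is the exact exponent of $\log p$ in $Q_d(p)$ for $d\ge3$. Up to powers of $\log\log p$, the bounds of Theorems~\ref{thm:upper} and~\ref{thm:lower} on the piercing number differ by a single factor of $(\log p)/q$. In our upper bound, each of $d-1$ coordinates costs one such factor, because Lemma~\ref{lem:frac} treats its classes separately. For $q=2$, the known results on rectangles save one of these factors, as in~\eqref{eq:REK}. The same saving for large $q$ would show that the correct exponent is $1-\frac1{d-1}$.

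In the plane, Corollary~\ref{cor:rect} shows that the existence of a constant threshold is equivalent to a linear bound on $\tau$ in terms of $\nu$. It is natural to ask for the smallest admissible constant. We do not know a family of rectangles with the $(p,3)$-property that requires more than $p-2$ points.

\begin{thebibliography}{99}

\bibitem{AK} N.~Alon and D.~J.~Kleitman, Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem, \emph{Adv. Math.} 96 (1992), 103--112.

\bibitem{AES} B.~Aronov, E.~Ezra and M.~Sharir, Small-size $\epsilon$-nets for axis-parallel rectangles and boxes, \emph{SIAM J. Comput.} 39 (2010), 3248--3282.

\bibitem{AG} E.~Asplund and B.~Gr\"unbaum, On a coloring problem, \emph{Math. Scand.} 8 (1960), 181--188.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015), 733--762.

\bibitem{CFPS} J.~Correa, L.~Feuilloley, P.~P\'erez-Lantero and J.~A.~Soto, Independent and hitting sets of rectangles intersecting a diagonal line: algorithms and complexity, \emph{Discrete Comput. Geom.} 53 (2015), 344--365.

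\bibitem{Dol} V.~L.~Dol'nikov, A coloring problem, \emph{Sibirsk. Mat. Zh.} 13 (1972), 1272--1283.

\bibitem{EHR} A.~Ene, S.~Har-Peled and B.~Raichel, Geometric packing under nonuniform constraints, \emph{SIAM J. Comput.} 46 (2017), 1745--1784.

\bibitem{Ezra} E.~Ezra, A note about weak $\epsilon$-nets for axis-parallel boxes in $d$-space, \emph{Inform. Process. Lett.} 110 (2010), 835--840.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel, Covering and coloring problems for relatives of intervals, \emph{Discrete Math.} 55 (1985), 167--180.

\bibitem{HD57} H.~Hadwiger and H.~Debrunner, \"Uber eine Variante zum Hellyschen Satz, \emph{Arch. Math.} 8 (1957), 309--313.

\bibitem{HD60} H.~Hadwiger and H.~Debrunner, \emph{Kombinatorische Geometrie in der Ebene}, L'Enseignement Math\'ematique, Geneva, 1960.

\bibitem{Kar} G.~K\'arolyi, On point covers of parallel rectangles, \emph{Period. Math. Hungar.} 23 (1991), 105--107.

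\bibitem{Kel} C.~Keller, On exact Hadwiger--Debrunner numbers, arXiv:2611.40068, 2026.

\bibitem{KS} C.~Keller and S.~Smorodinsky, From a $(p,2)$-theorem to a tight $(p,q)$-theorem, \emph{Discrete Comput. Geom.} 63 (2020), 821--847; arXiv:1712.04552.

\bibitem{KST} C.~Keller, S.~Smorodinsky and G.~Tardos, Improved bounds on the Hadwiger--Debrunner numbers, \emph{Israel J. Math.} 225 (2018), 925--945.

\bibitem{REK} W.~Rao, T.~Eom and M.~Kim, Piercing boxes and products of trees, arXiv:2610.16703, 2026.

\bibitem{Tom23} I.~Tomon, Lower bounds for piercing and coloring boxes, \emph{Adv. Math.} 435 (2023), 109360.

\bibitem{Tom26} I.~Tomon, Geometric triangle-free graphs of large chromatic number, arXiv:2610.03517, 2026.

\bibitem{Weg} G.~Wegner, \"Uber eine kombinatorisch-geometrische Frage von Hadwiger und Debrunner, \emph{Israel J. Math.} 3 (1965), 187--198.

\end{thebibliography}

\end{document}
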